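# Effective mobility of weakly pinned elastic interfaces in high dimensions: a proof to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Démery and Rosso found an intermediate linear regime in the velocity–force characteristic of a fully connected interface with weak disorder $\sigma$. They conjectured that this regime exists in every dimension $d>2\alpha$, where $\alpha$ is the exponent of the elasticity. We prove its existence on $\mathbb Z^d$, for smooth site-independent disorder that need not be Gaussian. Every order of the perturbative expansion is shown to be infrared finite. The expansion describes the true long-time velocity at all drives, up to an additive error smaller than any power of $\sigma$. For Gaussian disorder with an analytic correlator, this error is at most $e^{-c/\sigma^2}$. We also obtain a closed formula for the mobility series, which depends on the disorder only through the law of the curvature of the pinning potential at one point.

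## 1. Introduction

An elastic interface pushed through impurities by a force $f$ is pinned below a critical force $f_{\rm c}$, and flows with velocity $v\simeq f$ at large drive. What happens in between depends on its dimension $d$ and on its elastic dispersion $|\boldsymbol k|^\alpha$. For $d>2\alpha$, the one-loop expansion in the disorder strength $\sigma$ [1, 2] gives no threshold, but a linear law $v=\mu_{\rm eff}f$. Yet the fully connected model with Gaussian disorder has $f_{\rm c}>0$ at every $\sigma$ [3].

Cao, Démery and Rosso [4] reconciled these facts in the fully connected model. They solved its one-particle reduction numerically and compared the result with a two-loop calculation. Rare defects produce a threshold $f_{\rm c}\sim\sigma^4e^{-1/(2\sigma^2)}$, and the perturbative mobility appears as a plateau of $v/f$ for $f_{\rm c}\ll f\ll1$. They proposed that this plateau persists in any dimension $d>2\alpha$.

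In finite dimension there are two new difficulties. (i) The elasticity has no gap, and in every dimension there are diagrams for the mobility that diverge in the infrared. The finiteness of the higher orders is stated in [4] without proof. For an oscillating drive, Schütze [5] argued that the expansion is regular when $d>4$, and proved the required cancellations in mean field. (ii) An infinite interface contains arbitrarily large regions where the expansion is useless, and these could control the velocity. Rigorous work on related models gives ballistic motion at large drive [6] and finite-size criteria for ballistic motion [7, 8], but does not determine a mobility.

In this paper we overcome both difficulties. Section 2 controls the expansion to all orders, and section 3 shows that it gives the velocity of the infinite interface. The derivations are in the appendices.

## 2. Perturbative expansion

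The heights $u_x(t)$, $x\in\mathbb Z^d$, obey

$$\partial_tu_x=f-(Lu)_x+\sigma F_x(u_x),\qquad (Lu)_x=\sum_zJ(z)(u_x-u_{x+z}),\qquad u_x(0)=0. \tag{1}$$

We make two assumptions.

- **Elasticity.** The coupling $J\ge0$ is even, and $\sum_zJ(z)|z|^{2\theta}<\infty$ for some $\theta\in(0,1/2]$. The dispersion $\omega(\boldsymbol k)=\sum_zJ(z)(1-\cos\boldsymbol k\cdot z)$ satisfies $\omega(\boldsymbol k)\ge c|\boldsymbol k|^\alpha$ on $[-\pi,\pi]^d$, with $d>2\alpha$.
- **Disorder.** The $F_x$ are independent copies of a stationary process $F$ with zero mean and smooth paths. Every derivative $F^{(r)}(0)$, $r\ge0$, has all its moments.

The first covers nearest-neighbour elasticity for $d\ge5$, and $J(z)=|z|^{-d-\alpha}$ for $0<\alpha<\min(2,d/2)$. The second allows both periodic and short-range disorder.

We speak of the *Gaussian case* when $F$ is Gaussian and $\Delta(u)=\overline{F(u)F(0)}$ is analytic at $0$. Examples are $\Delta(u)=e^{-u^2}$ and the correlator $\Delta(u)=\cos u$ of [4]. We fix $\beta\in(0,1]$ with $\beta<d/\alpha-2$. Constants $C,c>0$ depend only on $J$, $\theta$, $\beta$ and the law of $F$. The $L^q$ norm over the disorder is $\|\cdot\|_q$.

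As in [4], we regularize with a parabolic well of curvature $\kappa\in(0,1]$ moving at velocity $v$. The displacement $\xi$ from the mean position satisfies

$$v+\partial_t\xi+(L+\kappa)\xi=f+\sigma F_x(vt+\xi),\qquad\overline\xi=0. \tag{2}$$

Insert $\xi=\sum_{n\ge1}\sigma^n\xi_n$ and $f=v+\sum_n\sigma^nf_n^\kappa(v)$. The stationary solution is given by

$$f_n^\kappa=-\overline{Y_n},\qquad \xi_n(t)=\int_0^\infty e^{-s(L+\kappa)}\big[Y_n(t-s)-\overline{Y_n}\big]\,ds, \tag{3}$$

$$Y_1=F_x(vt),\qquad Y_n=\sum_{r\ge1}\frac{F_x^{(r)}(vt)}{r!}\sum_{n_1+\dots+n_r=n-1}\xi_{n_1}\cdots\xi_{n_r}. \tag{4}$$

For $\kappa>0$ the kernel in (3) is integrable. By induction, the suprema of $|Y_n|$ over unit time intervals have all moments, and $\xi_n$ is $C^1$ in time. We have $f_1^\kappa=0$.

The limit $\kappa\to0$ cannot be taken diagram by diagram. A chain of $r$ self-energy insertions contributes a multiple of $\int\omega^{-r-2}d\boldsymbol k$ to the slope at $v=0$. For $\omega\sim|\boldsymbol k|^\alpha$ this diverges when $d\le(r+2)\alpha$. Our first result is that all such divergences cancel (Appendix A). Write $\|g\|_{1,\beta}$ for the sum of $\sup|g|$, $\sup|g'|$ and the $\beta$-Hölder constant of $g'$ on $\mathbb R$.

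**Proposition 1.** *For all $n,q\ge1$, the norms $\|f_n^\kappa\|_{1,\beta}$ and $\|\xi_n\|_q$ are bounded uniformly in $\kappa$ and $v$. As $\kappa\to0$, $f_n^\kappa$ converges pointwise, together with its derivative, to a function $f_n$. In the Gaussian case,*

$$\|f_n^\kappa\|_{1,\beta}\le(C\sqrt n)^n,\qquad\|\xi_n\|_q\le(C\sqrt{nq})^n. \tag{5}$$

Appendix B shows that $f_n(0)=0$, so the slopes $\eta_n=f_n'(0)$ are the coefficients of the inverse mobility. They have a closed form. Let $G_\kappa=(L+\kappa)^{-1}$. Let $V$ be the diagonal matrix with entries $\sigma F_x'(0)$ on a finite set $\Lambda$, and zero elsewhere. Then, order by order in $\sigma$,

$$1+\sum_{n\ge2}\eta_n\sigma^n=\lim_{\kappa\to0}\ \lim_{\Lambda\uparrow\mathbb Z^d}\ \overline{\det(1-G_\kappa V)\,\big[(1-G_\kappa V)^{-1}\mathbf 1\big]_0^2}. \tag{6}$$

Hence $\eta_n$ depends on the disorder only through the cumulants $c_2,\dots,c_n$ of the single variable $F'(0)$. With $G(x)$ the kernel of $L^{-1}$, set

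$$I=\sum_xG(x)^2,\qquad\Theta=\sum_{x,y}G(x)G(y)G(x-y)^2\le I^2.$$

The first coefficients are

$$\eta_2=c_2I,\qquad\eta_3=c_3G(0)I,\qquad\eta_4=c_4G(0)^2I+c_2^2(I^2+2\Theta). \tag{7}$$

As a check, the fully connected model corresponds formally to $G(x)=\delta_{x,0}$. For Gaussian disorder with $\Delta=\cos$, equation (6) becomes $\overline{(1-V_0)^{-1}}=1+\sigma^2+3\sigma^4+15\sigma^6+\cdots$. The first three terms are the two-loop result of [4].

## 3. Velocity of the infinite interface

By a solution of (1) we mean one with $|u_x(t)|\le M(1+t)^2(1+|x|)^\theta$ for some finite $M$. Such solutions exist almost surely (Appendix C), and our statements apply to all of them.

**Theorem.** *There are functions $\varepsilon(\sigma)$ and $\mu_{\rm eff}(\sigma)$ with the following properties. Let $N\ge2$, $\sigma\le\sigma_0(N)$ and $f\ge0$. Almost surely, for every $x$, every limit point $v$ of $u_x(t)/t$ as $t\to\infty$ is finite and satisfies*

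$$\Big|f-v-\sum_{k=2}^N\sigma^kf_k(v)\Big|\le C_N\sigma^{N+1}f+\varepsilon(\sigma), \tag{8}$$

$$|v-\mu_{\rm eff}f|\le C\sigma^2f^{1+\beta}+\varepsilon(\sigma). \tag{9}$$

*The mobility obeys $\mu_{\rm eff}^{-1}=1+\sum_{k=2}^N\eta_k\sigma^k+O(\sigma^{N+1})$. The error $\varepsilon(\sigma)$ vanishes faster than any power of $\sigma$, and $\varepsilon(\sigma)\le e^{-c/\sigma^2}$ in the Gaussian case.*

Equation (9) is the conjectured linear regime: $v/f$ has a plateau at height $\mu_{\rm eff}$ for $\varepsilon(\sigma)/\sigma^2\ll f\ll1$. Equation (8) also describes the crossover to free flow. It has relative accuracy $O(\sigma^{N+1})$ uniformly in $f\ge\sqrt{\varepsilon(\sigma)}$.

The proof rests on a finite-size criterion (Appendix C). The force needed to sustain a trajectory $U$ is

$$\mathcal R[U]_x=\partial_tU_x+(LU)_x-\sigma F_x(U_x).$$

**Proposition 2.** *There are constants $K,C,\ell_*$ such that the following holds. Let $\sigma\le1$, let $\ell\ge\ell_*$ be an integer, and let $|v|,|\varphi|,\delta\le\ell/2$. Fix a cube $\Lambda$ of side $\ell$. Suppose that, with probability at least $1-\ell^{-K}$, there is a $C^1$ trajectory $U$ with*

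$$|U_x-vt|\le1\ \text{ on }\mathbb Z^d\times[0,\ell],\qquad|\mathcal R[U]_x-\varphi|\le\delta\ \text{ on }\Lambda\times[0,\ell]. \tag{10}$$

*Then, almost surely:*

- *if $f\ge\varphi+\delta+C\ell^{-\theta}$, then $\liminf u_x(t)/t\ge v-C\ell^{-\theta}$;*
- *if $f\le\varphi-\delta-C\ell^{-\theta}$, then $\limsup u_x(t)/t\le v+C\ell^{-\theta}$.*

We build $U$ by truncating the expansion at an order $n=n(\sigma)\to\infty$. Put $\Phi(v)=v+\sum_{k\le n}\sigma^kf_k(v)$. Appendix D chooses $n$ and a size $\ell=\ell(\sigma)$ such that, for small $\sigma$:

- **(a)** $\ell$ grows faster than any power of $1/\sigma$, and $\ell\ge e^{c/\sigma^2}$ in the Gaussian case;
- **(b)** $\sum_{N<k\le n}\sigma^k\|f_k\|_{1,\beta}\le C_N\sigma^{N+1}$ for every $N\ge1$;
- **(c)** for each $|v|\le\ell/2$, condition (10) holds with $\varphi=\Phi(v)$ and $\delta=4/\ell$, with probability at least $1-\ell^{-K}$.

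*Proof of the theorem.* We have $\Phi(0)=0$, and (b) gives $|\Phi'-1|\le1/2$. Define $\mu_{\rm eff}=1/\Phi'(0)$. Its expansion follows from (b).

Suppose that $f\le\ell/8$, and let $v_*=\Phi^{-1}(f)\in[0,2f]$. Apply Proposition 2 at the velocities $v_*\pm C'\ell^{-\theta}$, with $C'$ large. This shows that all limit points lie within $C''\ell^{-\theta}$ of $v_*$. By (b) and $f_k(0)=0$,

$$\Big|f-v_*-\sum_{k\le N}\sigma^kf_k(v_*)\Big|\le C_N\sigma^{N+1}v_*,\qquad|f-v_*/\mu_{\rm eff}|\le C\sigma^2v_*^{1+\beta}.$$

This gives (8) and (9) with $\varepsilon=2C''\ell^{-\theta}$, which has the required size by (a).

Suppose now that $f>\ell/8$, and use a cube of side $\lceil8f\rceil$. Since $F$ and $F'$ have all moments, the flat trajectory $U=vt$ satisfies the hypothesis of Proposition 2 with $\varphi=v$ and $\delta=\sqrt f$. All limit points therefore obey $|v-f|\le\sqrt f+2$. The $f_k$ are bounded and $f^{-1/2}$ is smaller than any power of $\sigma$, so (8) and (9) follow again. ∎

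## 4. Conclusion

We have shown that the intermediate regime found in [4] for the fully connected model exists in every dimension $d>2\alpha$.

- Convergence of the one-loop integral is enough for the mobility to be finite at all orders, and the series is given by (6).
- The expansion describes the true velocity at every force larger than a fixed power of $\sigma$, however high the power.
- In the Gaussian case the description extends down to $e^{-c/\sigma^2}$. Up to the value of $c$, this is the scale of the fully connected threshold.

The theorem gives only an upper bound on the velocity for $f\lesssim\varepsilon(\sigma)$. We do not prove a lower bound on $f_{\rm c}$, optimize $c$, or treat the critical region. The independence of the $F_x$ is used in both propositions, so disorder correlated along the interface is not covered.

## Appendix A. Perturbative calculation to all orders

We regroup trees by reattaching the lines that enter a resonant cluster. This idea comes from the work of Eliasson and Gallavotti on Lindstedt series [9, 10]. Here the cancellation is due to the stationarity of each $F_x$, and the small denominators are controlled by counting loops.

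### A.1. Diagrams

Iterating (3) and (4) writes $Y_n$ as $1/n!$ times a sum over rooted trees with $n$ labelled vertices. A vertex $a$ has a position $x_a$, a time $t_a$ and a factor $F_{x_a}^{(d_a)}(vt_a)$, where $d_a$ is its number of children. Each vertex $a$ other than the root is joined to its parent $\pi(a)$ by a line, also called $a$. The line carries the kernel of (3) and subtracts the average of the subtree below it.

For $\xi_n^q$, with $q$ even, we attach $q$ separately labelled trees to an additional root $o$, which carries no factor. Put $\chi=1$ in this case and $\chi=0$ for the force. The root is at $(x,t)=(0,0)$, and $m$ is the number of lines.

We average by expanding in cumulants. This gives a sum over partitions of the vertices into *blocks*, with $\{o\}$ a block by itself. By independence, the vertices of a block share one position. Since $\overline F=0$, the blocks other than $\{o\}$ have at least two vertices. A block $B$ contributes a derivative of the joint cumulant $\Delta_B(h)$ of the variables $F(h_b)$, $b\in B$. With $\partial_b=\partial/\partial h_b$, stationarity gives

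$$\sum_{b\in B}\partial_b\Delta_B=0. \tag{A.1}$$

Contracting each block to a point gives a connected multigraph, the *block graph*. Taking the subtracted average on a set $E$ of lines produces a sign $(-1)^{|E|}$, and restricts the sum to partitions for which every line of $E$ is a bridge of the block graph. The sum over $E$ thus keeps exactly the terms without bridges. We call these *diagrams*.

In Fourier space the value of a diagram is

$$\int d\boldsymbol k\int\prod_a\big[dt_a\,P_a(t_{\pi(a)}-t_a)\big]\,D_\pi(vt),\qquad D_\pi=\prod_{a:\,\pi(a)\ne o}\partial_{\pi(a)}\prod_B\Delta_B. \tag{A.2}$$

Here $P_a(s)=\mathbf 1_{s>0}e^{-\nu_as}$ and $\nu_a=\omega(\boldsymbol k_a)+\kappa$. The measure $d\boldsymbol k$ is the uniform probability on momenta conserved at each block. For any spanning tree of the block graph, the momenta of the lines outside it are independent and uniform. As there is no bridge, almost everywhere all $\omega(\boldsymbol k_a)$ are positive.

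Let $W_\pi$ be the supremum of $|D_\pi|$ and of the moduli of its partial derivatives of order at most two. It is finite by Hölder's inequality.

### A.2. Cancellations

Fix the root, the labelled block graph and the momenta. The *scale* $j_a$ of a line is the least integer $j\ge0$ with $\omega(\boldsymbol k_a)\ge2^{-j}$. Let $j_*$ be the largest scale.

For $1\le j\le j_*$, let $n_j$ be the number of lines of scale at least $j$. Deleting them cuts the tree into $n_j+1$ *pieces*. A *$j$-resonance* is a piece that is a union of blocks and does not contain $o$. Let $r_j$ be their number.

Equivalently, a $j$-resonance is a union of blocks $\gamma\not\ni o$ with exactly $|\gamma|-1$ internal lines, all of scale below $j$, and whose boundary lines have scale at least $j$. Resonances therefore depend only on the block graph and the momenta. Let $i_\gamma$ be one plus the largest internal scale. Then $\gamma$ is an $i_\gamma$-resonance, so the resonances containing a given line $e$ have distinct values $i_\gamma\in(j_e,j_*]$.

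Every resonance has an *entering* line, meaning a line $a\notin\gamma$ with $\pi(a)\in\gamma$. Otherwise its only boundary line would be a bridge. Each resonance *selects* its entering line of smallest label. For a selected line $a$, let $\gamma(a)$ be the smallest resonance that selects it. The map $a\mapsto\gamma(a)$ is injective. Distinct $j$-resonances select distinct lines, and these satisfy $i_{\gamma(a)}\le j\le j_a$. Hence

$$\sum_{a\text{ selected}}(j_a-i_{\gamma(a)}+1)\ge\sum_{j=1}^{j_*}r_j. \tag{A.3}$$

Now move the parent of a selected line $a$ to another vertex of the same block. The set $\gamma(a)$ is connected without using the line $a$, so the result is again a tree. No vertex changes its branch at $o$, because $o\notin\gamma(a)$. The block graph is unchanged, and so are the resonances and the selected lines. The diagrams therefore split into *families*, in which the parents of the selected lines range independently over their blocks.

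For each selected line, fix a reference vertex $b_a$ in the block of its parent. By (A.1), the sum over a family is unchanged by the replacements

$$P_a(t_{\pi(a)}-t_a)\ \longrightarrow\ P_a(t_{\pi(a)}-t_a)-P_a(t_{b_a}-t_a). \tag{A.4}$$

We make these replacements, and then bound each diagram separately.

### A.3. Time integrals

With $s=|t_b-t_{b'}|$, the inequality $1-e^{-\nu_as}\le\nu_as$ gives

$$|P_a(t_b-t)-P_a(t_{b'}-t)|\le\sum_{c\in\{b,b'\}}P_a(t_c-t)\big(\mathbf 1_{t_c-t\le s}+\nu_as\big).$$

Using this in (A.4) produces at most $2^m$ terms, each associated with a tree of the family. In each term we take as variables the durations $s_e\ge0$ of the lines of that tree. Let $S$ be their sum, and $S_\gamma$ their sum over the internal lines of $\gamma$. Then all $|t_b|\le S$, and $|t_{\pi(a)}-t_{b_a}|\le S_{\gamma(a)}$.

We split each propagator into two equal factors. Since $\sum_{i>j_e}2^{-i}\le\nu_e$, one half satisfies

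$$\prod_ee^{-\nu_es_e/2}\le\exp(-2^{-j_*-2}S)\prod_{a\text{ selected}}\exp\big(-2^{-i_{\gamma(a)}-1}S_{\gamma(a)}\big).$$

The first factor bounds an additional weight $S^p$, $0\le p\le2$, by $C2^{pj_*}$.

We integrate the other half in order of decreasing scale. An unselected line gives at most $2^{j_a+1}$. For a selected line, with $\gamma=\gamma(a)$, the sum $S_\gamma$ involves only lines of lower scale, and we get

$$e^{-2^{-i_\gamma-1}S_\gamma}\int_0^\infty e^{-\nu_as/2}\big(\mathbf 1_{s\le S_\gamma}+\nu_aS_\gamma\big)ds\le3S_\gamma e^{-2^{-i_\gamma-1}S_\gamma}\le3\cdot2^{i_\gamma}.$$

Now use (A.3) and $\sum_aj_a=\sum_jn_j$. The absolute integral of the subtracted propagators, with weight $(\max_b|t_b|)^p$, is at most

$$C^m\,2^{pj_*}\prod_{j=1}^{j_*}2^{n_j-r_j}. \tag{A.5}$$

### A.4. Momentum integrals

Delete the lines of scale at least $j$ from the block graph, and let $N_j$ be the number of components. Each component is a union of pieces. It contains at least two pieces unless it is a $j$-resonance or contains $o$. Thus $n_j+1\ge2N_j-r_j-\chi$. In terms of $l_j=n_j-N_j+1$, this reads

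$$n_j-r_j\le2l_j-1+\chi. \tag{A.6}$$

Build a spanning tree $T$ of the block graph by adding lines in order of increasing scale, skipping those that close a cycle. Exactly $l_j$ lines of scale at least $j$ lie outside $T$, so $\sum_jl_j=\sum_{a\notin T}j_a$. If $j_*\ge1$, then $l_{j_*}\ge1$, since otherwise the lines of scale $j_*$ would be bridges.

Take $p\le1+\beta$ for the force, and $p=0$ for the moments. By (A.6), the quantity (A.5) is at most

$$C^m2^{\beta j_*}\prod_{a\notin T}4^{j_a}\le C^m\sum_{T'}\prod_{a\notin T'}\Big(1+\frac2{\omega(\boldsymbol k_a)}\Big)^{2+\beta}. \tag{A.7}$$

The sum is over the at most $2^m$ spanning trees. Since $(2+\beta)\alpha<d$, the integral of (A.7) over the momenta is at most $C^m$, uniformly in $\kappa$.

### A.5. Sum over diagrams

The velocity enters only through $D_\pi(vt)$, which is bounded by $W_\pi$. For the force, put $\tau=\max_b|t_b|$. The $v$-derivative of $D_\pi(vt)$ is bounded by $nW_\pi\tau$, and has $\beta$-Hölder constant at most $2n^2W_\pi\tau^{1+\beta}$. Therefore

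$$\|f_n^\kappa\|_{1,\beta}\le\frac{C^n}{n!}\sum W_\pi,\qquad\overline{\xi_n^q}\le\frac{C^{nq}}{(n!)^q}\sum W_\pi,$$

where the sums run over the respective diagrams. These are the uniform bounds. At fixed momenta the time integrals converge as $\kappa\to0$, and (A.7) allows dominated convergence in the momenta.

In the Gaussian case the blocks are pairs. Analyticity gives $\|F^{(r)}\|_2=|\Delta^{(2r)}(0)|^{1/2}\le C^{r+1}r!$, so $W_\pi\le C^m\prod_{a\ne o}d_a!$. The sum of $\prod_ad_a!$ over labelled rooted trees is $n!$ times the number of plane rooted trees, hence at most $n!\,4^n$. There are at most $n^{n/2}$ pairings for the force, and $(nq)^{nq/2}$ for the moments. This proves (5) for even $q$. Other values of $q$ follow by monotonicity of the norms. ∎

## Appendix B. Derivation of equations (6) and (7)

In this appendix $\kappa>0$, and all identities are between formal series in $\sigma$.

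Replace each $F_x$ by $F_x(\cdot+h)$, and set $w=1+\partial_h\xi$. Then $v+\partial_t\xi=vw$ and $\overline w=1$. Multiply (2) by $w$ and average. Averages do not depend on $h$, and $L$ is symmetric, so

$$\overline{w\,(L+\kappa)\xi}=\tfrac12\partial_h\overline{\xi(L+\kappa)\xi}=0,\qquad \overline{w\,F(vt+h+\xi)}=\overline F+\partial_h\overline{\int_0^\xi F(vt+h+s)\,ds}=0.$$

What remains is the energy balance $f=v\,\overline{w^2}$. The coefficients of $\overline{w^2}$ are continuous in $v$. Hence $f_n^\kappa(0)=0$, and the slope of $f$ at $v=0$ is $\overline{w^2}$ evaluated at $v=0$.

At $v=h=0$ we have $\xi=\sigma G_\kappa F(\xi)$ and $w=(1-\sigma G_\kappa F'(\xi))^{-1}\mathbf 1$. Since $G_\kappa$ is summable, we may restrict the disorder to a finite set $\Lambda\ni0$, and let $\Lambda\uparrow\mathbb Z^d$ in each coefficient afterwards.

The Lagrange–Good inversion formula [11] states that the formal solution of $z=g+\sigma\phi(z)$ in $\mathbb R^\Lambda$ satisfies, for smooth $\phi$ and $\Psi$,

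$$\frac{\Psi(z)}{\det(1-\sigma\phi'(z))}=\sum_{\boldsymbol r\in\mathbb N^\Lambda}\frac{\sigma^{|\boldsymbol r|}}{\boldsymbol r!}\,\partial_g^{\boldsymbol r}\big[\Psi(g)\phi(g)^{\boldsymbol r}\big].$$

Take $\phi=G_\kappa F$ and $\Psi=\det(1-\sigma\phi')\,[(1-\sigma\phi')^{-1}\mathbf 1]_0^2$. The $F_x$ are independent and stationary, so the average of the bracket on the right does not depend on $g$. Only $\boldsymbol r=0$ survives the average, which gives (6). The determinant is the one familiar from the Parisi–Sourlas construction [12] and from the counting of equilibria [13].

For (7), write $\overline{w^2}=1+\overline{(w-1)^2}$, and apply the same argument to $(w_0-1)^2$. We must average $Z(w_0-1)^2$, where now $Z=\det(1-GV)$ and $w=(1-GV)^{-1}\mathbf 1$; we omit the index $\kappa$. Each site must occur at least twice, so at most two sites contribute up to order four.

One site gives $G(x)^2V_x^2/(1-G(0)V_x)$. For two sites $x\ne y$, put $\tau_x=V_x/(1-G(0)V_x)$ and $g=G(x-y)$. Then

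$$Z(w_0-1)^2=(1-G(0)V_x)(1-G(0)V_y)\frac{\big[G(x)\tau_x+G(y)\tau_y+(G(x)+G(y))g\tau_x\tau_y\big]^2}{1-g^2\tau_x\tau_y}.$$

The coefficient of $V_x^2V_y^2$ is $g^2[G(x)^2+G(y)^2+4G(x)G(y)]$. Its sum over unordered pairs is $I^2+2\Theta-3G(0)^2I$. Adding the one-site terms and letting $G_\kappa\uparrow G$ gives (7). ∎

## Appendix C. Derivation of the finite-size criterion

We use an induction on scales, as is customary for such criteria [7, 8]. Bad regions are repaired with the statistical tilt symmetry [14]. For a deterministic field $g$, the shifted disorder $F_x(\cdot+g_x)$ has the same law as $F_x$. Moreover, if $U$ requires the force $\mathcal R$ in the shifted disorder, then $U+g$ requires $\mathcal R+Lg$ in the original one.

We also use the comparison principle on a finite set $\Lambda$. Suppose that $\mathcal R[U]\le f$ on $\Lambda$, and that $U\le u$ initially and outside $\Lambda$. Then $U\le u$, by Grönwall's lemma applied to $\sum_{x\in\Lambda}(U_x-u_x)_+$. This remains true if $U$ has downward jumps.

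### C.1. Existence of solutions

By Borel–Cantelli, $|F_x(u)|\le M_0(1+|x|+|u|)^\theta$ with $M_0$ almost surely finite. Put $y=|x|^\theta+C_1(1+t)$, where $C_1=1+\sum_zJ(z)|z|^\theta$, and let $\bar u=M(1+t)y$. Then $(\partial_t+L)\bar u\ge My$, while $|F_x(\pm\bar u)|\le M_0(3M)^\theta y$ for $M\ge1$.

For large $M$, the functions $\pm\bar u$ are thus barriers for (1) in any finite cube with zero exterior data. The Arzelà–Ascoli theorem gives a solution on $\mathbb Z^d$ with the required growth.

### C.2. One step of the induction

Call a cube of side $\ell$ *$(v,\varphi)$-good* if there is a trajectory $U$ on $\mathbb Z^d\times[0,\ell]$ with $|U_x-vt|\le\ell^\theta$ everywhere and $\mathcal R[U]\le\varphi$ on the cube. Trajectories are $C^1$ between integer times, where they may jump downwards. This event depends only on the disorder in the cube. It is the projection of a closed set in a product of Polish spaces, hence measurable for the completed law.

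Fix integers $a\ge(d+2)/\theta$ and $b>2a(d+3)/\theta$, and put $m=2a$ and $K=2b(dm+d+1)$.

**Claim.** *Let $\ell$ be large and $|v|,|\varphi|\le\ell$. Suppose that a cube of side $\ell$ is $(v,\varphi)$-good with probability at least $1-\ell^{-K}$. Let $\Lambda'$ be a cube of side $\ell^b$, and put $v'=v-2\ell^{\theta-1}$. With probability at least $1-\ell^{-aK}$, there is a trajectory on $\mathbb Z^d\times[0,\ell^b]$ with*

$$|U_x-v't|\le\ell^{d+2}\ \text{ everywhere},\qquad\mathcal R[U]\le\varphi+C\ell^{-\theta}\ \text{ on }\Lambda'. \tag{C.1}$$

*The shifts.* Tile $\mathbb Z^d$ by cubes of side $\ell$, compatibly with $\Lambda'$. Define the periodic function

$$e_x=2\ell^\theta\sum_{y\notin\text{tile of }x}J(y-x).$$

Its mean satisfies $\langle e\rangle\le C\ell^\theta\sum_zJ(z)\min(1,|z|/\ell)\le C\ell^{-\theta}$. Solve $Lg^0=\langle e\rangle-e$ by Fourier series. The nonzero modes have $\omega\ge c\ell^{-\alpha}$, so $|g^0|\le C\ell^{\alpha+d/2+\theta}\le C\ell^{d+1}$.

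For a union $S$ of at most $m$ tiles of $\Lambda'$, put $g^S=g^0-3\ell\,G*\mathbf 1_S$. Since $0\le G\le G(0)<\infty$,

$$|g^S|\le C\ell^{d+1},\qquad Lg^S=\langle e\rangle-e-3\ell\,\mathbf 1_S.$$

*Safe tiles.* Call a tile of $\Lambda'$ *safe* if it is good in every shifted disorder $F_x(\cdot+g_x^S+iv'\ell)$, for all such $S$ and all integers $0\le i<\ell^{b-1}$. These shifts are deterministic, and there are at most $\ell^{bdm+b}$ of them. Tiles are therefore unsafe independently, each with probability at most $\ell^{bdm+b-K}$. More than $m$ tiles are unsafe with probability at most

$$\big(\ell^{bd}\ell^{bdm+b-K}\big)^{m+1}=\ell^{-K(m+1)/2}\le\tfrac12\ell^{-aK}.$$

By the moment assumption, outside another event of probability $\frac12\ell^{-aK}$, we have $|F_x(u)|\le\ell$ for $x\in\Lambda'$ and $|u|\le\ell^{b+2}$.

*Gluing.* Outside these two events, take $S$ to be the union of the unsafe tiles. This random choice is allowed because safety covers every $S$. For $t=i\ell+s$ with $0\le s<\ell$, set

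$$U_x(t)=iv'\ell+g_x^S+W_x^i(s).$$

On a safe tile, $W^i$ is the trajectory that makes this tile good for the corresponding shift. Elsewhere $W_x^i(s)=vs$.

On a safe tile, the exterior values differ by at most $2\ell^\theta$ from those of the tile's own trajectory. Hence $\mathcal R[U]\le\varphi+e+Lg^S=\varphi+\langle e\rangle$. On an unsafe tile, $\mathcal R[U]\le v+\ell+e+Lg^S\le\varphi+\langle e\rangle$.

The jumps at the times $i\ell$ are downward, because $(v-v')\ell=2\ell^\theta$. Finally, $|U-v't|\le|g^S|+3\ell^\theta\le\ell^{d+2}$. This proves the claim.

### C.3. Iteration

Under the hypothesis of Proposition 2, a cube of side $\ell$ is $(v,\varphi+\delta)$-good with probability at least $1-\ell^{-K}$. Since $d+2\le a\theta$, restricting (C.1) to a cube of side $\ell^a$ reproduces the hypothesis of the claim at that scale. The claim therefore applies at all scales $\ell_k=\ell^{a^k}$. The successive velocities $v_k$ and forces stay within $C\ell^{-\theta}$ of their initial values.

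At scale $\ell_k$, centre $\Lambda'$ at the origin, and apply the claim to the disorder shifted by

$$g_x=-\ell_k^{d+2}-\ell^{-\theta}|x|^{2\theta}.$$

Subadditivity of $|x|^{2\theta}$ gives $|Lg|\le C\ell^{-\theta}$. By Borel–Cantelli, for all large $k$ we obtain $U$ with $\mathcal R[U+g]\le\varphi+\delta+C\ell^{-\theta}\le f$ on $\Lambda'$. Also $U+g\le0$ at $t=0$.

Let $T_k=\ell_k^{a(d+3)}$. For $t\le T_k$ and $x\notin\Lambda'$ we have $|x|\ge\ell_k^b/3$. Since $b\theta>2a(d+3)$, for large $k$,

$$U_x+g_x\le(|v|+1)T_k-\ell^{-\theta}|x|^{2\theta}\le-M(1+T_k)^2(1+|x|)^\theta\le u_x(t).$$

Comparison then gives $u_0(t)\ge v_{k+1}t-2\ell_k^{d+2}$ for $t\le T_k$. We use this for $t\ge T_{k-1}=\ell_k^{d+3}$, and obtain $\liminf u_0(t)/t\ge v-C\ell^{-\theta}$. Other sites follow by translation invariance.

The upper bound follows by applying the same argument to $-u$, which solves (1) with force $-f$ and disorder $-F_x(-\,\cdot)$. ∎

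## Appendix D. Truncation of the perturbative expansion

### D.1. Choice of the order

By Proposition 1, there are $\lambda\ge1$ and a nondecreasing sequence $\Gamma_n\ge\sqrt n$ with the following property. For $1\le k\le n$ and $0\le r\le n$, uniformly in $v$ and $\kappa$,

$$\|f_k\|_{1,\beta}\le\Gamma_k^k,\qquad\|\xi_k\|_{2n/k}+\|\partial_t\xi_k\|_{2n/k}\le\Gamma_n^k,\qquad\|F^{(r)}\|_{2n}+\|F^{(r+1)}\|_{2n}\le\Gamma_n\lambda^rr!. \tag{D.1}$$

For the time derivative, use $\partial_t\xi_k=-(L+\kappa)\xi_k+Y_k-\overline{Y_k}$. Then apply Hölder's inequality to the at most $2^k$ terms of (4), with exponents $2n$ and $2n/n_i$. In the Gaussian case, (5) allows $\Gamma_n=C\sqrt n$.

Let $n$ be the largest integer with $\Gamma_n\le\sigma^{-1/2}$. In the Gaussian case, take instead the largest with $\Gamma_n\le1/(16\lambda\sigma)$, so that $n\ge c/\sigma^2$. For small $\sigma$, set

$$A=(4\lambda\sigma\Gamma_n)^{-1/2}\ge2,\qquad R=A\Gamma_n,\qquad\ell=\big\lfloor A^{n/(2K+2d+8)}\big\rfloor.$$

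In general $A\ge c\sigma^{-1/4}$ and $n\to\infty$, while in the Gaussian case $A^n\ge2^{c/\sigma^2}$. This gives (a).

For (b) in general, the terms with $k\le2N+2$ are $O(\sigma^{N+1})$, and the others satisfy $(\sigma\Gamma_k)^k\le\sigma^{k/2}$. In the Gaussian case, use $(\sigma\Gamma_k)^k\le(C\sigma\sqrt k)^{N+1}16^{-(k-N-1)}$.

### D.2. The approximate trajectory

Fix $|v|\le\ell/2$. The bounds (D.1) are uniform in $\kappa$. We may therefore take $\kappa\le1/\ell$ so small that $\Phi^\kappa(v)=v+\sum_{k\le n}\sigma^kf_k^\kappa(v)$ is within $1/\ell$ of $\Phi(v)$.

Call a site $x$ *regular* if, for all $k,r\le n$,

$$\sup_{0\le t\le\ell}|\xi_k(x,t)|\le R^k,\qquad\sup_{|u|\le\ell^2}|F_x^{(r)}(u)|\le R\lambda^rr!.$$

On a unit interval, a function is bounded by the modulus of its initial value plus the integral of the modulus of its derivative. By (D.1) and Markov's inequality, a site is thus irregular with probability at most $Cn\ell^2A^{-2n}\le C\ell^2A^{-n}$.

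Put $\xi^{[s]}=\sum_{k\le n}s^k\xi_k$, and note that $A\sigma R=1/(4\lambda)$. At a regular site, $|\xi^{[s]}|\le1/(2\lambda)$ for complex $|s|\le A\sigma$, and $|\xi^{[\sigma]}|\le1/(2\lambda A)$. The polynomial

$$p(s)=\sum_{r<n}\frac{F_x^{(r)}(vt)}{r!}\big(\xi^{[s]}\big)^r$$

is then bounded by $2R$ on that disc. Its coefficients of degrees $0,\dots,n-1$ are $Y_1,\dots,Y_n$. By Cauchy's estimate, its remaining terms contribute at most $4RA^{-n}$ at $s=\sigma$. By Taylor's formula, $|F_x(vt+\xi^{[\sigma]})-p(\sigma)|\le RA^{-n}$. Since $\sigma R\le1/8$, the bracket in the identity

$$\mathcal R\big[vt+\xi^{[\sigma]}\big]=\Phi^\kappa(v)-\kappa\xi^{[\sigma]}+\Big[\sum_{k\le n}\sigma^kY_k-\sigma F_x\big(vt+\xi^{[\sigma]}\big)\Big]$$

is at most $A^{-n}\le1/\ell$ in modulus. At a regular site the left side is therefore within $3/\ell$ of $\Phi(v)$.

Finally, define $U=vt+\xi^{[\sigma]}$ at regular sites and $U=vt$ at the others, so that $|U-vt|\le1$ everywhere. At a regular site $x$, this modification changes $\mathcal R$ by at most

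$$X_x=\sum_yJ(y-x)\,\mathbf 1_{y\text{ irregular}}\,\sup_{0\le t\le\ell}|\xi^{[\sigma]}(y,t)|.$$

By (D.1) the supremum has $L^2$ norm at most $\ell$, so the Cauchy–Schwarz inequality gives $\overline{X_x}\le C\ell^2A^{-n/2}$. Hence all sites of the cube are regular and satisfy $X_x\le1/\ell$, except with probability at most $C\ell^{d+3}A^{-n/2}\le\ell^{-K}$. This proves (c). ∎
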